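\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}

\title{The Critical Coupling Constant for the\\ Harmonic Ricci Flow on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The harmonic Ricci flow couples the Ricci flow of a domain metric to the harmonic map flow into a closed manifold $N$, with a coupling constant $\alpha>0$. On surfaces of positive genus, Buzano and Rupflin proved that it is smooth for all time if $\alpha$ exceeds twice the maximal sectional curvature of $N$. This left open whether singularities occur for smaller $\alpha$.

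We show that they do, and we find the sharp threshold. The flow is smooth for all time if $\alpha\geq 2\pi/E_*$, where $E_*$ is the least energy of a nonconstant harmonic sphere in $N$. In particular this holds if $\alpha$ is at least half the maximal sectional curvature. For each positive genus we give a target on which these two thresholds coincide, and on which an open set of initial data becomes singular in finite time for every smaller $\alpha$.

Above the threshold we also prove that the flow decomposes any initial map into branched minimal immersions without loss of energy. The proofs use rescaled limits in which the map is harmonic at every instant, as in work of Huxol on the Teichm\"uller harmonic map flow.
\end{abstract}

\section{Introduction}

Let $M$ be a smooth closed connected oriented surface and $(N,G)$ a smooth closed Riemannian manifold. For a metric $g$ on $M$, the \emph{energy density} and the \emph{energy} of a map $u:M\to N$ are
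\[
e=\tfrac12|du|_g^2,\qquad E(u,g)=\int_M e\,dv_g .
\]
The \emph{harmonic Ricci flow} with coupling constant $\alpha>0$ is the system
\begin{equation}\label{eq:flow}
\pt u=\tau_g(u),\qquad \pt g=-2Kg+2\alpha\,u^*G,
\end{equation}
where $\tau_g(u)$ is the tension field and $K$ is the Gauss curvature of $g$. It was introduced, in all dimensions, by M\"uller \cite{Mu}, after List \cite{List} had treated real-valued $u$. Smooth initial data $(u_0,g_0)$ determine a unique smooth solution on a maximal interval $[0,T)$.

The two uncoupled flows behave quite differently. The Ricci flow on a surface of positive genus never becomes singular \cite{Ha1}. The harmonic map flow can become singular in finite time \cite{CDY}, and it then splits off \emph{bubbles}, that is, nonconstant harmonic maps $S^2\to N$ \cite{St}. In \eqref{eq:flow} the metric expands where the energy density is large, which works against bubbling. The question is how strong the coupling has to be to prevent it.

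M\"uller showed that the energy density stays bounded when $\alpha$ is large compared with the curvature of $N$. Buzano and Rupflin \cite{BR} proved that on a surface of positive genus both the energy density and the curvature must blow up at a finite singular time. They deduced that $T=\infty$ if
\[
\alpha>2\max\sec_N .
\]
(They use the equivalent area-preserving form of the flow, and they also allow $\alpha$ to depend on time.) To our knowledge this is the best existence result for general targets, and no finite-time singularity on a surface of positive genus was known for any $\alpha>0$.

Our approach has a parallel in Huxol's work \cite{Hu} on a related system, the Teichm\"uller harmonic map flow of Rupflin and Topping \cite{RT}. Huxol rescales time so that the energy identity forces the tension to zero. In the limit the map is harmonic at each instant, and only an equation for the metric is left. His rescaling is tied to a limit of the coupling constant. For \eqref{eq:flow} the same effect occurs at fixed $\alpha$ under parabolic rescaling, both at a singular time and at infinite time, because the energy is scale invariant. The remaining equation for the metric shows that a bubble $\omega$ carries total curvature at least $\alpha E(\omega)$. A complete plane can carry at most $2\pi$. This leads us to define
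\[
E_*(N)=\inf\{E(\omega):\omega\text{ is a bubble in }N\},\qquad \alpha_*(N)=\frac{2\pi}{E_*(N)} .
\]
Here $E_*(N)>0$ by \cite{SU}, and $\alpha_*(N)=0$ if there are no bubbles.

\begin{thm}\label{thm:global}
Let $M$ have genus $\gamma\geq1$, let $N$ be closed, and let $(u,g)$ be a maximal smooth solution of \eqref{eq:flow} on $[0,T)$ with $\alpha>0$.
\begin{enumerate}
\item If $T<\infty$, then a blow-up of the flow yields a bubble $\omega$ with $\alpha E(\omega)<2\pi$.
\item Consequently $T=\infty$ whenever $\alpha\geq\alpha_*(N)$. This condition holds if $\alpha\geq\frac12\max\sec_N$, and it holds for every $\alpha>0$ if $N$ has no bubbles.
\end{enumerate}
\end{thm}

We prove this in Section \ref{sec:blowup}. Our main result is that singularities do occur, and that neither of the constants $2\pi$ and $\frac12$ can be lowered.

\begin{thm}\label{thm:singular}
Let $M$ have genus $\gamma\geq1$, and let $(\Sigma,g_\Sigma)$ be a closed oriented surface of the same genus with constant curvature $0$ or $-1$. Equip $N=\Sigma\times(\R/2\pi\mathbb Z)\times S^2$ with the real-analytic metric
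\begin{equation}\label{eq:target}
G=(2-\cos z)\,g_\Sigma+dz^2+(2+\cos z)\,g_{S^2},
\end{equation}
where $g_{S^2}$ is the unit round metric. Then the following hold.
\begin{enumerate}
\item We have $\max\sec_N=1$ and $E_*(N)=4\pi$, so $\alpha_*(N)=\frac12$.
\item For every $\alpha\in(0,\frac12)$ there is a nonempty $C^1$-open set of smooth initial data $(u_0,g_0)$ for which $T<\infty$.
\end{enumerate}
Thus all solutions from $M$ to $N$ are global if and only if $\alpha\geq\frac12$.
\end{thm}

The proof is given in Section \ref{sec:singular}. In this target, a map of nearly least energy has to place a copy of $\Sigma$ near $z=0$ and a sphere near $z=\pi$, with a neck between them. We show that a global solution cannot sustain such a neck. The use of warped targets and necks to force a finite-time singularity goes back to Topping's work on the harmonic map flow \cite{To}; see also \cite{RR}. The new difficulty is that the domain metric may become singular along with the map. For $\alpha<\frac12$ we control it well enough to apply the no-neck theorem of Wang, Wei and Zhang \cite{WWZ}, which extends that of Qing and Tian \cite{QT}.

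Finally we describe the long-time behaviour above the threshold.

\begin{thm}\label{thm:limit}
Let $M$ have genus $\gamma\geq1$, let $N$ be closed, and let $(u,g)$ be a maximal smooth solution of \eqref{eq:flow} with $\alpha>\alpha_*(N)$.
\begin{enumerate}
\item There is a constant $C$ such that $|K|+e\leq C/t$ on $M\times(0,\infty)$.
\item Every sequence $t_i\to\infty$ has a subsequence along which $(M,t_i^{-1}g(t_i),u(t_i))$ converges to a limit $(X,\bar g,\bar u)$. The surface $(X,\bar g)$ is complete, has finite area and has finitely many components (possibly none). Each component is conformally a closed surface with finitely many punctures, over which $\bar u$ extends as a branched minimal immersion or a constant map. Moreover
\[
K_{\bar g}=\alpha\, e(\bar u,\bar g)-\tfrac12,\qquad E(\bar u,\bar g)=\lim_{t\to\infty}E(u(t),g(t)).
\]
\end{enumerate}
\end{thm}

Convergence means here that there are open sets $\Omega_i$ exhausting $X$ and embeddings $f_i:\Omega_i\to M$ such that $t_i^{-1}f_i^*g(t_i)\to\bar g$ and $u(t_i)\circ f_i\to\bar u$ smoothly on compact sets. The proof is in Section \ref{sec:long}. For real-valued $u$ the long-time behaviour was studied by Lott and Sesum \cite{LS}. For the Teichm\"uller harmonic map flow, a decomposition of this kind along suitable sequences of times was obtained in \cite{RTZ,HRT}.

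\begin{rmk}
Theorem \ref{thm:singular} shows that the threshold is optimal among all closed targets. We do not claim that every target admits singularities for all $\alpha<\alpha_*(N)$. In particular, we do not determine what happens for the round unit sphere when $\alpha<\frac12$.
\end{rmk}

The main results that we quote are stated in the appendix.

\section{The Blow-up Limit}\label{sec:blowup}

In this section we prove Theorem \ref{thm:global}. We first record the evolution equations and a non-collapsing estimate. We then show that blow-up limits are flows through harmonic maps, and estimate their total curvature.

\subsection{Evolution of the energy and the curvature}

We use the notation
\[
k=u^*G-eg,\qquad S=2K-2\alpha e,\qquad Q=|K|+e .
\]
The tensor $k$ is trace-free. It is half the real part of the Hopf differential, so it vanishes exactly when $u$ is weakly conformal. The equation for the metric becomes
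\begin{equation}\label{eq:metric}
\pt g=-Sg+2\alpha k,\qquad\text{so that}\qquad \pt\, dv_g=-S\,dv_g .
\end{equation}
The first variation of $E$ in a metric direction $h$ is $-\frac12\int\langle h,k\rangle\,dv_g$. Writing $E(t)=E(u(t),g(t))$, we obtain the energy identity
\begin{equation}\label{eq:energy}
E'(t)=-D(t),\qquad D(t):=\int_M\big(|\tau_g(u)|^2+\alpha|k|^2\big)\,dv_g .
\end{equation}
By \cite[Section 4]{Mu} we have $\pt S=\Delta S+2|\mathrm{Ric}-\alpha u^*G|^2+2\alpha|\tau_g(u)|^2$. On a surface this reads
\[
\pt S=\Delta S+S^2+2\alpha^2|k|^2+2\alpha|\tau_g(u)|^2 ,
\]
and the maximum principle gives
\begin{equation}\label{eq:Slower}
S\geq\min_M S(\cdot,0)\qquad\text{and}\qquad S\geq-\frac1t .
\end{equation}

For $\lambda>0$, the pair $\big(u(t_0+s/\lambda),\lambda g(t_0+s/\lambda)\big)$ solves \eqref{eq:flow} in the time variable $s$, with the same $\alpha$ and $N$. Multiplying $g$ by a constant does not change the measures $e\,dv_g$, $K\,dv_g$ and $S\,dv_g$.

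The next lemma is Perelman's non-collapsing argument \cite{Pe}. We give the proof because we need the version that assumes only an upper bound on $S$. We write $|B|$ for the area of a set $B$.

\begin{lemma}\label{lem:noncollapse}
If $T<\infty$, there is $\kappa>0$ with the following property. If $t<T$, $r\leq1$ and $S\leq r^{-2}$ on a ball $B_r(x)$ of $(M,g(t))$, then $|B_r(x)|\geq\kappa r^2$.
\end{lemma}

\begin{proof}
Let $\mu$ be the entropy from Theorem \ref{thm:mueller}. By its monotonicity and the logarithmic Sobolev inequality on $(M,g_0)$,
\[
\mu(u(t),g(t),r^2)\geq\inf_{0<\theta\leq T+1}\mu(u_0,g_0,\theta)\geq-C .
\]
Take a Lipschitz function $w$ with $\int w^2dv_g=1$ that vanishes outside $B_r(x)$, equals a constant $c>0$ on $B_{r/2}(x)$, and satisfies $|dw|\leq2c/r$. Then $c^2\leq|B_{r/2}(x)|^{-1}$. Jensen's inequality gives $-\int w^2\log w^2dv_g\leq\log|B_r(x)|$. Hence
\[
-C\leq16\frac{|B_r(x)|}{|B_{r/2}(x)|}+1+\log\frac{|B_r(x)|}{4\pi r^2}-2 .
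\]
By \eqref{eq:Slower}, $K\geq S/2$ is bounded below uniformly in time. The Bishop--Gromov inequality therefore bounds the first term on the right, and the claim follows.
\end{proof}

\subsection{Limit flows through harmonic maps}

The following proposition applies at both finite and infinite time.

\begin{prop}\label{prop:blowup}
Let $M$ have genus $\gamma\geq1$, and let $(u,g)$ solve \eqref{eq:flow} on $[0,T)$ with $T\leq\infty$. Let $x_i\in M$ and $t_i\to T$, and put $Q_i=Q(x_i,t_i)$. Assume that
\begin{equation}\label{eq:picking}
t_iQ_i\to\infty\qquad\text{and}\qquad Q\leq2Q_i\ \text{ on }M\times[t_i/2,t_i].
\end{equation}
Define
\[
u_i(s)=u(t_i+s/Q_i),\qquad g_i(s)=Q_i\,g(t_i+s/Q_i),
\]
and assume that the unit balls about $x_i$ for $g_i(0)$ have area bounded away from zero.

Then a subsequence, based at $x_i$, converges smoothly to a solution $(\omega,g_\infty(s))$, $s\leq0$, on $\C$. The metrics $g_\infty(s)$ are complete and conformal, have bounded nonnegative curvature, and satisfy $S\geq0$. The metric $g_\infty(0)$ is not flat. The map $\omega$ is independent of $s$ and extends to a possibly constant harmonic map $S^2\to N$. At $s=0$,
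\begin{equation}\label{eq:budget}
\alpha E(\omega)+\frac12\int_\C S\,dv_{g_\infty}=\int_\C K\,dv_{g_\infty}\leq2\pi .
\end{equation}
\end{prop}

\begin{proof}
The rescaled flows satisfy $Q\leq2$ for $-t_iQ_i/2\leq s\leq0$. Theorem \ref{thm:mueller} bounds all derivatives of the curvature and of the map on compact time intervals. The area assumption bounds the injectivity radius of $g_i(0)$ at $x_i$ from below \cite{CGT}. As in \cite{Ha2}, Cheeger--Gromov compactness and the Arzel\`a--Ascoli theorem give a complete limit solution $(u_\infty(s),g_\infty(s))$, $s\leq0$, on a connected oriented surface $M_\infty$. It satisfies $Q\leq2$, and $Q=1$ at the base point at time $0$. By \eqref{eq:Slower} the rescaled flows have $S\geq-2/(t_iQ_i)$, so $S\geq0$ in the limit.

Fix $L>0$. Then $t_i-L/Q_i\to T$, and $E(t)$ has a limit as $t\to T$. Thus \eqref{eq:energy} gives
\[
\int_{-L}^0\int_M\big(|\tau_{g_i}(u_i)|^2+\alpha|k_i|^2\big)\,dv_{g_i}\,ds=E(t_i-L/Q_i)-E(t_i)\to0 .
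\]
So $u_\infty(s)$ is harmonic and weakly conformal for every $s$. By \eqref{eq:flow} and \eqref{eq:metric}, neither the map nor the conformal structure depends on $s$. We write $\omega=u_\infty$.

In the limit $K=\alpha e+S/2\geq\alpha e\geq0$. Since $Q=1$ at the base point at time $0$, we have $K>0$ there. If $M_\infty$ were compact it would be diffeomorphic to $M$, contradicting the Gauss--Bonnet theorem. By Theorem \ref{thm:surfaces}, $M_\infty$ is therefore conformal to $\C$ and has total curvature at most $2\pi$. This proves \eqref{eq:budget}. In particular $\omega$ has finite energy, so it extends smoothly to $S^2$ by \cite{SU}.
\end{proof}

\subsection{Long-time existence}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Suppose that $T<\infty$. By Theorem \ref{thm:mueller}, $Q$ is unbounded. Let $(x_i,t_i)$ maximise $Q$ on $M\times[0,T-1/i]$. Then $Q_i\to\infty$, $t_i\to T$, and \eqref{eq:picking} holds. Since $S\leq2Q_i$ at time $t_i$, Lemma \ref{lem:noncollapse} with $r=(2Q_i)^{-1/2}$ verifies the area assumption of Proposition \ref{prop:blowup}. Let $(\omega,g_\infty)$ be the resulting limit. Lemma \ref{lem:noncollapse} passes to the limit on every scale: for all $s\leq0$, $x\in\C$ and $r>0$,
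\begin{equation}\label{eq:allscales}
S<r^{-2}\text{ on }\overline{B_r(x)}\quad\Longrightarrow\quad|B_r(x)|\geq\kappa r^2 .
\end{equation}

Suppose that $\omega$ is constant. Then $S=2K$, and $g_\infty$ is a nonflat ancient Ricci flow on the plane with bounded nonnegative curvature. By \eqref{eq:allscales} it is non-collapsed on all scales. This contradicts Theorem \ref{thm:perelman}. Hence $\omega$ is a bubble, and $\alpha E(\omega)\leq2\pi$ by \eqref{eq:budget}.

Suppose that $\alpha E(\omega)=2\pi$. Then \eqref{eq:budget} shows that $S\equiv0$ and $\int K\,dv_{g_\infty}=2\pi$ at $s=0$. Since $\chi(B_r)\leq1$, the integrand in \eqref{eq:fiala} is at most $2\pi-\int_{B_r}K\,dv_{g_\infty}$, which tends to zero as $r\to\infty$. Distance circles therefore have length $o(r)$, and so $|B_r|=o(r^2)$. This contradicts \eqref{eq:allscales}, and the first claim is proved.

If $\alpha\geq\alpha_*(N)$ there is no bubble with $\alpha E(\omega)<2\pi$, so $T=\infty$. It remains to compare $\alpha_*(N)$ with the curvature. A bubble is a branched minimal sphere whose area equals its energy. By the Gauss equation its induced curvature is at most $\max\sec_N$. By the Gauss--Bonnet theorem with branch points its total curvature is at least $4\pi$. Thus every bubble satisfies
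\begin{equation}\label{eq:bubblearea}
E(\omega)\,\max\sec_N\geq4\pi .
\end{equation}
It follows that $\alpha\geq\frac12\max\sec_N$ implies $\alpha\geq\alpha_*(N)$.
\end{proof}

\section{Singularities for Small Coupling Constant}\label{sec:singular}

We now prove Theorem \ref{thm:singular}. We first show that a global solution has times at which the tension is small and nearly all positive curvature comes from the energy density. At such times we estimate the conformal factor, which allows us to exclude necks. We then apply this to the target \eqref{eq:target}.

\subsection{Global solutions at large times}

Let $V(t)$ be the area of $(M,g(t))$, and write $f_+=\max\{f,0\}$. The next lemma holds for every $\alpha>0$. Its first part adapts a volume argument of Hamilton \cite{Ha3}.

\begin{lemma}\label{lem:late}
Let $(u,g)$ be a smooth solution of \eqref{eq:flow} on $[0,\infty)$. Then $V(t)/t$ has a finite limit, and as $t\to\infty$,
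\begin{equation}\label{eq:Splus}
\int_MS_+\,dv_g\leq\int_M\Big|S+\frac1t\Big|\,dv_g\to0 .
\end{equation}
Moreover, the unit-area metrics $\hat g(t)=g(t)/V(t)$ satisfy
\[
\liminf_{t\to\infty}\norm{\tau_{\hat g(t)}(u(t))}_{L^2(M,\hat g(t))}=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:metric} and the Gauss--Bonnet theorem,
\[
V'(t)=-\int_MS\,dv_g=2\alpha E(t)-4\pi\chi(M).
\]
The right side converges as $t\to\infty$, so $V(t)/t$ has the same limit. By \eqref{eq:Slower} we have $S+1/t\geq S_+$. The integral of $S+1/t$ is $V(t)/t-V'(t)$, which tends to zero. This proves \eqref{eq:Splus}.

By \eqref{eq:energy}, $D$ is integrable on $[0,\infty)$, so $\liminf_{t\to\infty}tD(t)=0$. The last claim follows because
\[
\norm{\tau_{\hat g}(u)}^2_{L^2(M,\hat g)}=V\norm{\tau_g(u)}^2_{L^2(M,g)}\leq V(t)D(t).\qedhere
\]
\end{proof}

\subsection{Control of the conformal factor}

The bubbling theory requires a bound on the tension with respect to a metric of bounded geometry. We obtain one as long as less than $2\pi/\alpha$ of energy concentrates at each point. The estimate for the conformal factor uses the method of Brezis and Merle \cite{BM}.

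\begin{prop}\label{prop:Lp}
Let $h_i\to h$ be smoothly convergent metrics of constant curvature on $M$. Let $g_i=\exp(2v_i)h_i$ be smooth metrics of unit area, and let $u_i:M\to N$ be smooth maps of bounded energy. Suppose that
\[
\norm{\tau_{g_i}(u_i)}_{L^2(M,g_i)}\to0,\qquad\int_M(S_i)_+\,dv_{g_i}\to0,
\]
where $S_i$ is the function $S$ for the pair $(u_i,g_i)$. Suppose also that for some $r_0>0$,
\begin{equation}\label{eq:light}
\limsup_{i\to\infty}\ \sup_{y\in M}\ \alpha E\big(u_i;B^{h_i}_{r_0}(y)\big)<2\pi .
\end{equation}
Then $\norm{\tau_{h_i}(u_i)}_{L^p(M,h_i)}\to0$ for some $p>1$.
\end{prop}

\begin{proof}
Balls and distances in this proof refer to $h_i$, and constants are independent of $i$. Put $\nu_i=(K_{g_i})_+\,dv_{g_i}$. Since $K_+\leq\alpha e+\frac12S_+$, the total mass of $\nu_i$ is bounded, and there is $m\in(0,2\pi)$ such that
\[
\nu_i(B_{r_0}(y))\leq m\qquad\text{for all $y$ and all large $i$.}
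\]
By the Gauss--Bonnet theorem, $\int|K_{g_i}|\,dv_{g_i}$ is bounded as well.

Let $\Gamma_i$ be the Green's function of $-\Delta_{h_i}$ with mean zero, and let $d_0$ bound the diameters of the metrics $h_i$. As $h_i\to h$ smoothly,
\[
-C\leq\Gamma_i(x,x')\leq\frac1{2\pi}\log\frac{d_0}{d(x,x')}+C .
\]
We have $-\Delta_{h_i}v_i=K_{g_i}\exp(2v_i)-K_{h_i}$, and $K_{h_i}$ is constant. Hence
\[
v_i(x)=\bar v_i+\int_M\Gamma_i(x,x')K_{g_i}(x')\,dv_{g_i}(x'),
\]
where $\bar v_i$ is the $h_i$-mean of $v_i$. Since $g_i$ has unit area, Jensen's inequality gives $\bar v_i\leq C$. For $x\in B_{r_0/2}(y)$ we conclude that
\[
v_i(x)\leq C+\frac1{2\pi}\int_{B_{r_0}(y)}\log\frac{d_0}{d(x,x')}\,d\nu_i(x').
\]

Fix $q$ with $1<q<2\pi/m$. If $\nu_i(B_{r_0}(y))=0$, then $v_i\leq C$ on $B_{r_0/2}(y)$. Otherwise let $P$ be the restriction of $\nu_i$ to $B_{r_0}(y)$, normalised to have mass one. The logarithm above is nonnegative, so Jensen's inequality gives
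\[
\exp(2qv_i(x))\leq C\int\Big(\frac{d_0}{d(x,x')}\Big)^{qm/\pi}dP(x').
\]
Because $qm/\pi<2$, the integral of the right side over $x\in B_{r_0/2}(y)$ is bounded. Covering $M$ by a bounded number of such balls, we find that $\exp(v_i)$ is bounded in $L^{2q}(M,h_i)$.

Finally, $\tau_{h_i}(u_i)=\exp(2v_i)\tau_{g_i}(u_i)$. With $p=2q/(q+1)>1$, H\"older's inequality yields
\[
\norm{\tau_{h_i}(u_i)}_{L^p(M,h_i)}\leq\norm{\exp(v_i)}_{L^{2q}(M,h_i)}\norm{\tau_{g_i}(u_i)}_{L^2(M,g_i)}\to0 .\qedhere
\]
\end{proof}

\subsection{The target and the initial data}

For the rest of this section, $(N,G)$ is given by \eqref{eq:target}.

\begin{lemma}\label{lem:target}
We have $\max\sec_N=1$ and $E_*(N)=4\pi$.
\end{lemma}

\begin{proof}
Write $a=\sqrt{2-\cos z}$ and $b=\sqrt{2+\cos z}$. In an orthonormal frame adapted to the three factors, the curvature operator of the doubly warped product is diagonal. Its eigenvalues are
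\[
-\frac{a''}a,\qquad-\frac{b''}b,\qquad-\frac{a'b'}{ab},\qquad\frac{K_\Sigma-a'^2}{a^2},\qquad\frac{1-b'^2}{b^2}.
\]
We have $a,b\geq1$ and $|a'/a|,|b'/b|\leq\frac12$. Also
\[
-\frac{a''}{a}=-\frac{(a^2)''}{2a^2}+\Big(\frac{a'}{a}\Big)^2\leq\frac34,
\]
and likewise for $b$. So all eigenvalues are at most $1$, and the last one equals $1$ at $z=\pi$. Thus $\max\sec_N=1$, and \eqref{eq:bubblearea} gives $E_*(N)\geq4\pi$. Since $b'(\pi)=0$ and $b(\pi)=1$, each $\{y\}\times\{\pi\}\times S^2$ is a totally geodesic unit sphere. Hence $E_*(N)=4\pi$.
\end{proof}

Let $\mathcal F$ be the set of smooth maps $u=(\psi,z,\sigma):M\to N$ such that $\psi:M\to\Sigma$ is homotopic to an orientation-preserving diffeomorphism and $\sigma:M\to S^2$ has degree one. Smooth flows preserve $\mathcal F$.

For a smooth nonnegative symmetric $2$-tensor $\beta$ on $N$, put
\[
E_\beta(u)=\frac12\int\tr_g(u^*\beta)\,dv_g .
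\]
This depends only on the conformal class of the domain metric. We split the target metric as
\[
G=g_\Sigma+g_{S^2}+\beta_0,\qquad\beta_0=(1-\cos z)\,g_\Sigma+dz^2+(1+\cos z)\,g_{S^2}.
\]
The energy density of a map between surfaces dominates its Jacobian. So for $u\in\mathcal F$ and any $g$,
\begin{equation}\label{eq:split}
E=E_{g_\Sigma}+E_{g_{S^2}}+E_{\beta_0},\qquad E_{g_\Sigma}\geq|\Sigma|,\qquad E_{g_{S^2}}\geq4\pi,\qquad E_{\beta_0}\geq0 .
\end{equation}

\begin{lemma}\label{lem:data}
For every $\delta>0$ the set
\[
\mathcal U_\delta=\{(u,g):u\in\mathcal F,\ E(u,g)<|\Sigma|+4\pi+\delta\}
\]
is nonempty and $C^1$-open.
\end{lemma}

\begin{proof}
Openness is clear. Identify $(M,g)$ with $(\Sigma,g_\Sigma)$ and let $\psi$ be the identity. Choose a local conformal coordinate $\zeta$ and a small $\eps>0$. Let $z=\pi$ on $\{|\zeta|\leq\eps^2\}$ and $z=0$ outside $\{|\zeta|<\eps\}$, with a smoothed logarithmic interpolation in between. The function $z$ has energy $O(1/|\log\eps|)$.

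By truncating and rescaling the inverse stereographic projection, we obtain a degree one map $\sigma$ that is constant outside $\{|\zeta|<\eps^2\}$ and has energy less than $4\pi+\delta/2$. For $u=(\psi,z,\sigma)$ we then have $E_{g_\Sigma}=|\Sigma|$ and $E_{\beta_0}=O(\eps^2)+O(1/|\log\eps|)$. So $(u,g)\in\mathcal U_\delta$ when $\eps$ is small.
\end{proof}

\subsection{Formation of singularities}

The last step is a compactness argument for maps of small tension, similar to that in \cite[Section 3.4]{Hu}. There the target has no bubbles, whereas here we need to locate them.

\begin{proof}[Proof of Theorem \ref{thm:singular}]
The first claim is Lemma \ref{lem:target}. By Theorem \ref{thm:global}, all solutions are global for $\alpha\geq\frac12$. Fix $\alpha\in(0,\frac12)$. We show that for some $\delta>0$, every solution starting in $\mathcal U_\delta$ has $T<\infty$.

Suppose not. Then for every $i$ there is a global smooth solution starting in $\mathcal U_{1/i}$, and by \eqref{eq:energy} it stays in $\mathcal U_{1/i}$. Apply Lemma \ref{lem:late} to each of these solutions. We obtain pairs $(u_i,g_i)\in\mathcal U_{1/i}$ such that $g_i$ has unit area and
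\begin{equation}\label{eq:good}
\norm{\tau_{g_i}(u_i)}_{L^2(M,g_i)}+\int_M(S_i)_+\,dv_{g_i}\leq\frac1i .
\end{equation}
Write $u_i=(\psi_i,z_i,\sigma_i)$. By \eqref{eq:split},
\begin{equation}\label{eq:three}
E_{g_\Sigma}(u_i)\to|\Sigma|,\qquad E_{g_{S^2}}(u_i)\to4\pi,\qquad E_{\beta_0}(u_i)\to0 .
\end{equation}

\emph{Step 1: the conformal structures converge.} Let $h_i$ be the metric conformal to $g_i$ that is hyperbolic if $\gamma\geq2$, and flat of unit area if $\gamma=1$. We use the argument of Schoen and Yau \cite{SY}. Consider a conformally embedded cylinder $(0,L)\times S^1$ in $(M,h_i)$ whose core is not contractible. The map $\psi_i$ sends each of its circles to a non-contractible loop. Such a loop has length at least the systole $\ell_\Sigma$ of $\Sigma$, so
\[
E_{g_\Sigma}(u_i)\geq\frac{L\,\ell_\Sigma^2}{4\pi}.
\]
Thus $L$ is bounded. A short simple closed geodesic of $h_i$ would give such a cylinder with $L$ large, by the collar lemma if $\gamma\geq2$ and by cutting the torus open if $\gamma=1$. Hence the systoles of the $h_i$ are bounded below.

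By Theorem \ref{thm:mumford}, we may pass to a subsequence and pull back by orientation-preserving diffeomorphisms so that $h_i\to h$ smoothly. This preserves $\mathcal F$, \eqref{eq:good} and \eqref{eq:three}.

\emph{Step 2: at most $4\pi$ of energy concentrates.} Let $y\in M$ and let $r>0$ be small. All balls refer to $h_i$. By the Courant--Lebesgue lemma there is $\rho\in(r,\sqrt r)$ such that the curve $\psi_i|_{\partial B_\rho(y)}$ has length $l$ with $l^2\leq C/|\log r|$. The constant does not depend on $i$, $y$ or $r$.

Lift $\psi_i|_{B_\rho(y)}$ to the universal cover of $\Sigma$, which is the Euclidean or the hyperbolic plane. There the area form $dA$ has a global primitive whose norm is at most the distance to a chosen point of the lifted boundary curve. Stokes' theorem gives
\[
\Big|\int_{B_\rho(y)}\psi_i^*dA\Big|\leq l^2 .
\]
The measure $e(\psi_i,h_i)\,dv_{h_i}-\psi_i^*dA$ is nonnegative, and its total mass $E_{g_\Sigma}(u_i)-|\Sigma|$ is less than $1/i$. The other two terms in \eqref{eq:split} contribute at most $4\pi+1/i$ on all of $M$. Therefore
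\[
E(u_i;B_r(y))\leq4\pi+\frac C{|\log r|}+\frac2i .
\]
Since $4\pi\alpha<2\pi$, condition \eqref{eq:light} holds for small $r_0$.

\emph{Step 3: the limit has no neck.} By Proposition \ref{prop:Lp}, $\tau_{h_i}(u_i)\to0$ in $L^p$ for some $p>1$. After passing to a subsequence, Theorem \ref{thm:wwz} gives a weak limit $\omega_0:M\to N$ and bubbles $\omega_1,\dots,\omega_n$. No energy is lost, and the union of the images of the $\omega_j$ is connected.

For each $\beta\in\{g_\Sigma,g_{S^2},\beta_0\}$, lower semicontinuity gives
\[
\sum_{j=0}^nE_\beta(\omega_j)\leq\lim_{i\to\infty}E_\beta(u_i).
\]
The sum of these three inequalities is an equality, because no energy is lost. So each of them is an equality, and \eqref{eq:three} yields
\[
\sum_jE_{g_\Sigma}(\omega_j)=|\Sigma|,\qquad\sum_jE_{g_{S^2}}(\omega_j)=4\pi,\qquad\sum_jE_{\beta_0}(\omega_j)=0 .
\]
The last identity shows that the $z$-component of each $\omega_j$ is constant. As the union of the images is connected, these finitely many constants all equal the same $z_0$. But then
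\[
0=\sum_jE_{\beta_0}(\omega_j)=(1-\cos z_0)\,|\Sigma|+(1+\cos z_0)\,4\pi>0 .
\]
This contradiction proves the theorem.
\end{proof}

\section{The Rescaled Limit at Infinite Time}\label{sec:long}

In this section we prove Theorem \ref{thm:limit}. The curvature bound comes from Proposition \ref{prop:blowup}, once we have a substitute for Lemma \ref{lem:noncollapse} at large times. We then show that the rescaled tension and Hopf differential are small at all large times, and construct the limit.

\subsection{Curvature control on large time intervals}

The substitute is a statement about surfaces alone. It is a two-dimensional relative of Hamilton's injectivity radius estimate for almost nonnegative curvature; see \cite{CKL}.

\begin{lemma}\label{lem:area}
Let $M$ have genus $\gamma\geq1$, and let $g_i$ be metrics on $M$ with $-\eps_i\leq K\leq C_0$, where $\eps_i\to0$. Suppose that $K\geq c_0$ on $B_{c_0}(x_i)$ for some fixed $c_0\in(0,1)$. Then the areas $|B_1(x_i)|$ are bounded away from zero.
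\end{lemma}

\begin{proof}
Write $B_r=B_r(x_i)$ and $A(r)=|B_r|$, and suppose that $A(1)\to0$ along a subsequence. Set $c_1=c_0^3/4$ and fix $R$ with $c_1(R-3)>5$. For large $i$, the Bishop--Gromov inequality gives
\[
A(c_0)\geq\tfrac12c_0^2A(1),\qquad A(2)\leq5A(1),\qquad A(R+1)\leq2(R+1)^2A(1).
\]
Hence for large $i$ and $1\leq r\leq R+1$,
\begin{equation}\label{eq:positive}
\int_{B_r}K\,dv_{g_i}\geq c_0A(c_0)-\eps_iA(R+1)\geq c_1A(1).
\end{equation}
Since $\chi(M)\leq0$, this shows that $B_{R+1}\neq M$. We may therefore apply \eqref{eq:fiala} for radii up to $R$, by puncturing $M$ outside $B_{R+1}$ and completing the metric near the puncture.

As $A(1)\to0$ and $K\leq C_0$, the injectivity radius at $x_i$ tends to zero, while the conjugate radius is bounded below. So $B_1$ contains a simple geodesic loop based at $x_i$. If this loop bounded a disc in $B_{R+1}$, the disc would have total curvature at least $\pi$. This is impossible because $C_0A(R+1)\to0$. Thus $B_r$ is not simply connected, and $\chi(B_r)\leq0$ for almost every $r\in[1,R]$.

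Choose radii $r_1\in(1,2)$ and $r_2\in(R-1,R)$ for which \eqref{eq:fiala} holds and $L(r_1)\leq A(2)$. Then \eqref{eq:positive} gives
\[
0\leq L(r_2)\leq\big(5-c_1(R-3)\big)A(1)<0,
\]
a contradiction.
\end{proof}

\begin{prop}\label{prop:typeIII}
In the setting of Theorem \ref{thm:limit}, $tQ$ is bounded on $M\times[0,\infty)$.
\end{prop}

\begin{proof}
The solution is global by Theorem \ref{thm:global}. Suppose that $tQ$ is unbounded, and let $(x_i,t_i)$ maximise $tQ$ on $M\times[0,i]$. Then $t_i\to\infty$ and \eqref{eq:picking} holds.

For the rescaled pair $(u_i(0),g_i(0))$, \eqref{eq:Slower} gives $K\geq\alpha e-\eps_i$ with $\eps_i=1/(2t_iQ_i)$. Since $|K|+e=1$ at $x_i$, it follows that $K(x_i)\geq\alpha/(2+2\alpha)$ for large $i$. Theorem \ref{thm:mueller} bounds $|\nabla K|$. So Lemma \ref{lem:area} applies, and Proposition \ref{prop:blowup} gives a limit $(\omega,g_\infty)$.

By \eqref{eq:Splus} and scale invariance, this limit has $S\equiv0$ at $s=0$. Thus $K=\alpha e$ there. As $g_\infty(0)$ is not flat, $\omega$ is a bubble. Now \eqref{eq:budget} gives $\alpha E_*(N)\leq2\pi$, contrary to $\alpha>\alpha_*(N)$.
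\end{proof}

\subsection{Decay of the tension and the Hopf differential}

The energy identity controls $D$ only on average. To control it at every time we combine this with an upper bound for $D'$, as Huxol does for the tension in \cite[Section 3.2]{Hu}.

\begin{lemma}\label{lem:decay}
In the setting of Theorem \ref{thm:limit}, $tD(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
For $t\geq1$ consider the rescaled solution $(u(ts),t^{-1}g(ts))$ at $s=1$. By Proposition \ref{prop:typeIII} and Theorem \ref{thm:mueller}, all derivatives of its curvature and of its map are bounded independently of $t$. Its area is bounded by Lemma \ref{lem:late}. Hence the $s$-derivative of its dissipation $tD(ts)$ is bounded at $s=1$. That is, $D'(t)\leq Ct^{-2}$.

Let $t\geq2$ and $\eps\in(0,\frac12)$. For $t'\in[(1-\eps)t,t]$ we obtain $D(t)\leq D(t')+4C\eps/t$. Averaging over $t'$ and using \eqref{eq:energy} gives
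\[
tD(t)\leq\frac{E((1-\eps)t)-E(t)}{\eps}+4C\eps .
\]
Let $t\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{Constructing the limit surface}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
The first claim is Proposition \ref{prop:typeIII}. Put $u_i=u(t_i)$ and $g_i=t_i^{-1}g(t_i)$. As in the previous proof, the areas and all derivatives of $K_{g_i}$ and $du_i$ are uniformly bounded. By Lemma \ref{lem:decay} and \eqref{eq:Splus},
\begin{equation}\label{eq:vanish}
\int_M\big(|\tau_{g_i}(u_i)|^2+|k_i|^2+|S_i+1|\big)\,dv_{g_i}\to0 .
\end{equation}

Take any base points at which the injectivity radius of $g_i$ is bounded below. A subsequence converges smoothly to a complete pointed surface of finite area and bounded curvature. By \eqref{eq:vanish}, the limit map is harmonic and weakly conformal, and $K=\alpha e-\frac12$. By Theorem \ref{thm:surfaces}, the limit surface is conformally a closed surface with finitely many punctures. The map extends across the punctures by \cite{SU}, and it is then constant or a branched minimal immersion by \cite{GOR}.

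If the map is nonconstant, the monotonicity formula for minimal surfaces bounds its energy below by a positive constant depending only on $N$. If it is constant, then $K=-\frac12$, and the surface has area at least $4\pi$.

We now add such sequences of base points one at a time, passing to subsequences. Each new sequence is required to have distance tending to infinity from all earlier ones. The total area and energy are bounded, so the process stops after finitely many steps. Let $(X,\bar g,\bar u)$ be the disjoint union of the limits. Since no further sequence can be added, for each $\delta>0$ the sets $\{\inj_{g_i}\geq\delta\}$ eventually lie within a bounded distance of the base points. (If there are no base points, these sets are eventually empty.) Therefore
\begin{equation}\label{eq:thick}
\limsup_{i\to\infty}E\big(u_i;\{\inj_{g_i}\geq\delta\}\big)\leq E(\bar u,\bar g)\leq\lim_{t\to\infty}E(t).
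\end{equation}

It remains to estimate the energy on the thin part. Let $\delta$ be smaller than a uniform lower bound for the conjugate radius, and let $\inj_{g_i}(x)<\delta$. Then there is a unit speed geodesic loop $c$ at $x$ of length less than $2\delta$. Embed $N$ isometrically in a Euclidean space. The closed curve $u_i\circ c$ has bounded second derivative, and its first derivative has mean zero. So $\xi=c'(0)$ satisfies $|du_i(\xi)|\leq C\delta$. Since $k_i(\xi,\xi)=|du_i(\xi)|^2-e$, we obtain
\[
e(u_i,g_i)\leq|k_i|+C\delta^2\qquad\text{on }\{\inj_{g_i}<\delta\}.
\]
By \eqref{eq:vanish} and the area bound,
\[
\limsup_{i\to\infty}E\big(u_i;\{\inj_{g_i}<\delta\}\big)\leq C\delta^2 .
\]
Combining this with \eqref{eq:thick} and letting $\delta\to0$ gives $E(\bar u,\bar g)=\lim_{t\to\infty}E(t)$.
\end{proof}

\appendix
\section{Appendix}

We state the quoted results in the form in which they are used.

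\begin{thm}[{M\"uller \cite[Sections 6 and 7]{Mu}}]\label{thm:mueller}
Let $(u,g)$ be a maximal smooth solution of \eqref{eq:flow} on $[0,T)$, with $M$ and $N$ closed.
\begin{enumerate}
\item If $T<\infty$, then $|K|$ is unbounded on $M\times[0,T)$.
\item If $t\geq\Lambda^{-1}$ and $|K|+e\leq\Lambda$ on $M\times[t-\Lambda^{-1},t]$, then at time $t$, for every $m\geq0$,
\[
|\nabla^mK|+|\nabla^{m+1}du|\leq C(m,\alpha,N)\,\Lambda^{1+m/2}.
\]
\item For $\theta>0$ define
\[
\mu(u,g,\theta)=\inf_{\int w^2dv_g=1}\int_M\big(\theta(4|dw|^2+Sw^2)-w^2\log w^2\big)\,dv_g-\log(4\pi\theta)-2 .
\]
Then $\mu(u(t),g(t),\theta_0-t)$ is nondecreasing in $t$ for $t<\min\{\theta_0,T\}$.
\end{enumerate}
\end{thm}

\begin{thm}[{Cohn-Vossen, Huber, Fiala, Hartman; see \cite{Hub,SST}}]\label{thm:surfaces}
Let $(X,g)$ be a complete connected noncompact oriented surface.
\begin{enumerate}
\item If $\int_X|K|\,dv_g<\infty$, then $X$ is conformally a closed surface with finitely many punctures.
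\item If $K\geq0$ and $K\not\equiv0$, then $X$ is conformal to $\C$ and $\int_XK\,dv_g\leq2\pi$.
\item For almost every $r$, the closed ball of radius $r$ about a given point is a compact surface with piecewise smooth boundary. Let $\chi(B_r)$ be its Euler characteristic and $L(r)$ its boundary length. Then $|B_r|=\int_0^rL$, and for $r_1<r_2$ outside a null set of radii,
\begin{equation}\label{eq:fiala}
L(r_2)-L(r_1)\leq\int_{r_1}^{r_2}\Big(2\pi\chi(B_r)-\int_{B_r}K\,dv_g\Big)\,dr .
\end{equation}
\end{enumerate}
\end{thm}

\begin{thm}[{Perelman \cite[Corollary 11.3]{Pe}; see also \cite{KL}}]\label{thm:perelman}
Consider a nonflat complete ancient Ricci flow on an oriented surface. If it has bounded nonnegative curvature and is $\kappa$-non-collapsed on all scales for some $\kappa>0$, then it is a shrinking round sphere.
\end{thm}

\begin{thm}[Wang, Wei and Zhang \cite{WWZ}]\label{thm:wwz}
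Let $h_i\to h$ smoothly on $M$, let $N$ be closed, and let $p>1$. Let $u_i:M\to N$ be smooth maps for which $E(u_i,h_i)$ and $\norm{\tau_{h_i}(u_i)}_{L^p(M,h_i)}$ are bounded. Then a subsequence converges weakly in $W^{1,2}$ to a continuous map $\omega_0$. Moreover there are finitely many bubbles $\omega_1,\dots,\omega_n$, obtained as local limits of rescalings of $u_i$ on mutually disjoint shrinking regions, such that
\[
\lim_{i\to\infty}E(u_i,h_i)=\sum_{j=0}^nE(\omega_j)
\]
and the set $\omega_0(M)\cup\omega_1(S^2)\cup\dots\cup\omega_n(S^2)$ is connected.
\end{thm}

The result in \cite{WWZ} is local and is proved on a flat disc. It applies to the varying metrics $h_i$ because they admit smoothly convergent isothermal coordinates near each point.

\begin{thm}[{Mumford and Mahler compactness; see \cite{Mum,Tr}}]\label{thm:mumford}
Let $h_i$ be hyperbolic metrics on $M$, or flat metrics of unit area if $M$ is a torus, whose systoles are bounded away from zero. Then there are orientation-preserving diffeomorphisms $f_i$ such that a subsequence of $f_i^*h_i$ converges smoothly to a metric of the same kind.
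\end{thm}

\end{document}
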